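# ON MONOTONICITY OF THE CRITICAL VALUES OF STEPUP MULTIPLE TEST PROCEDURES

Claude

*Autonomous unpublished manuscript*

The stepup procedure of Dunnett and Tamhane (1992) for equicorrelated normal or $t$ statistics is defined by a recursive system of equations. Its error control and its known optimality properties rest on the conjecture that this system has an increasing solution. We prove the conjecture for any number of hypotheses: for one-sided tests at all levels $\alpha\le 1/2$ and all correlations $0\le\rho<1$, and for two-sided tests at all levels when $0\le\rho\le1/2$. The variance may be known, or estimated with at least three degrees of freedom. We also show that the one-sided conjecture can fail at levels close to 1.

**1. Introduction.** A stepup procedure for $k$ null hypotheses $H_1,\dots,H_k$ is specified by constants $d_1\le\dots\le d_k$. Let $X_i$ be the statistic for testing $H_i$, and write $X_{1:m}\le\dots\le X_{m:m}$ for the ordered values of $X_1,\dots,X_m$. The procedure finds the smallest $j$ with $X_{j:k}>d_j$ and rejects the hypotheses belonging to $X_{j:k},\dots,X_{k:k}$. If there is no such $j$, nothing is rejected.

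For statistics that are exchangeable under the null hypotheses, Dunnett and Tamhane [2] proposed to exhaust the familywise error rate (FWER) by solving successively

$$P(L_m)=1-\alpha,\qquad L_m=\{X_{1:m}\le d_1,\dots,X_{m:m}\le d_m\},\qquad m=1,2,\dots. \tag{1}$$

Nothing in (1) forces the solution to increase, yet the proof of error control requires that it does. For equicorrelated normal and $t$ statistics, Dunnett and Tamhane observed the monotonicity numerically and conjectured it in general. The same difficulty arises in the optimality theory of Lehmann, Romano and Shaffer [6]. Their maximin theorem for the stepup procedure, unlike its stepdown counterpart, has the monotonicity of the $d_j$ as a hypothesis.

For independent statistics, where (1) gives the procedure of Rom [9], monotonicity was proved by Dalal and Mallows [1]. Sarkar, Sen and Finner [11] gave another proof. Finner and Roters [3] showed by an example that exchangeability is not sufficient. Sarkar [10] obtained results for the first three constants in the correlated normal case, and Kwong and Liu [5] developed methods for computing the constants when $k$ is large. We know of no earlier proof that covers all $k$ for even one positive correlation.

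This paper gives such a proof. The main application is the comparison of $k\ge3$ treatments, each with $N\ge2$ observations, with a control having $N_0$ observations. The correlation is then $\rho=N/(N+N_0)$. Our results cover every such design for one-sided tests at levels $\alpha\le1/2$, and every design with $N_0\ge N$ for two-sided tests.

Section 2 reduces the problem to a comparison of three probabilities and gives a general criterion for conditionally independent statistics. Section 3 verifies the criterion when $\rho\le1/2$. Section 4 treats $\rho\ge1/2$ by a different method and gives the counterexample. Section 5 draws the consequences for error control and optimality, and Section 6 concludes. The proofs are collected in Section 7.

*Distributional assumptions.* Except in Section 2, the model is

$$T_i=\frac{\theta_i+\sqrt{1-\rho}\,E_i+\sqrt\rho\,Z}{S},\qquad 0\le\rho<1. \tag{2}$$

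Here $Z,E_1,E_2,\dots$ are standard normal, $\nu S^2$ is $\chi^2_\nu$, and all these variables are independent. The case $\nu=\infty$ means $S=1$. In the one-sided problem, $H_i$ states $\theta_i\le0$ and $X_i=T_i$. In the two-sided problem, $H_i$ states $\theta_i=0$ and $X_i=|T_i|$. Probabilities without a subscript are computed with all $\theta_i=0$, and $0<\alpha<1$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and

$$\gamma=\sqrt{\rho/(1-\rho)}.$$

**2. Conditionally independent statistics.** Suppose that, given a random vector $\eta$, the variables $X_1,X_2,\dots$ are independent with a common continuous distribution function $F_\eta$. Fix $n\ge2$, put $r=n-1$, and consider arbitrary constants $c_1\le\dots\le c_r<c_n$. For $m=n-1,n,n+1$, define

$$A_m=\{X_{j:m}\le c_j\text{ for }j\le r,\ X_{m:m}\le c_n\},\qquad u_m=P(A_m).$$

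If $c_j=d_j$ for all $j$, then $A_{n-1}=L_{n-1}$ and $A_n=L_n$, while $A_{n+1}$ is what $L_{n+1}$ would be if $d_{n+1}$ were equal to $d_n$. The property to be proved is therefore

$$u_{n-1}=u_n\quad\Longrightarrow\quad u_{n+1}<u_n. \tag{3}$$

LEMMA 2.1. *Suppose the $X_i$ take values in an open interval $I$, and $(X_1,\dots,X_m)$ has a positive density on $I^m$ for every $m$. Suppose (3) holds for all $n\ge2$ and all constants in $I$ such that $c_1$ is at least the $1-\alpha$ quantile of $X_1$. Then (1) has a unique solution, and $d_1<d_2<\cdots$.*

The three probabilities in (3) involve samples of different sizes, but they are averages of a single function. Let $U_1<\dots<U_r$ be the ordered values of $r$ independent uniform variables, independent of $\eta$. For $0<\lambda\le1$, put

$$h(\lambda)=P\{\lambda U_j\le F_\eta(c_j)\text{ for }j\le r,\ \ \lambda(1-U_r)\ge1-F_\eta(c_n)\}.$$

LEMMA 2.2. *We have*

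$$u_{n-1}=h(1),\qquad u_n=n\int_0^1\lambda^{n-1}h(\lambda)\,d\lambda,\qquad u_{n+1}=n(n+1)\int_0^1\lambda^{n-1}(1-\lambda)h(\lambda)\,d\lambda.$$

The conditions of the next theorem make $h$ unimodal, and this turns out to be enough.

THEOREM 2.1. *Suppose $\eta$ has a log-concave density on an open convex subset of a Euclidean space. Suppose that, as functions of $\eta$ on this set,*

(a) *$F_\eta(c_j)$ is positive and log-concave for $j\le r$;*

(b) *$1-F_\eta(c_n)$ is positive and log-convex.*

*Then (3) holds.*

REMARK 2.1. The convexity conditions are trivial when $F_\eta$ does not depend on $\eta$. Thus the theorem of Dalal and Mallows [1] is a special case.

**3. Correlations up to $1/2$.** In model (2), the statistics are independent given $(S,Z)$. Condition (b) fails in these coordinates, since normal tail probabilities are log-concave. However, the conditions of Theorem 2.1 depend on the parametrization, which we are free to choose.

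Let $Y=Z$ in the one-sided problem and $Y=|Z|$ in the two-sided problem, and let $\Pi$ be the distribution function of $Y$. Put

$$\eta=\bigl(S^2,\ \log\Pi(Y)+(\nu-2)\log S\bigr) \tag{4}$$

if $\nu<\infty$, and $\eta=\log\Pi(Y)$ if $\nu=\infty$.

LEMMA 3.1. *Let $0\le\rho\le1/2$ and $3\le\nu\le\infty$. Assume $c_1\ge0$ in the one-sided problem and $c_1>0$ in the two-sided problem. Then $\eta$ satisfies the conditions of Theorem 2.1.*

THEOREM 3.1. *Let $0\le\rho\le1/2$ and $3\le\nu\le\infty$. The equations (1) have a unique solution, and $d_1<d_2<\cdots$, in each of the following cases:*

(i) *the one-sided problem with $\alpha\le1/2$;*

(ii) *the two-sided problem with any $\alpha$.*

**4. Correlations of $1/2$ or more.** For larger correlations we prove a linear inequality between successive differences of the $u_m$. Its coefficient does not depend on the $c_j$, so the inequality survives averaging over $S$. Let $\pi$ be the $N(0,\gamma^2)$ density, and define

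$$B_i=\int\Phi(x)\bar\Phi(x)^i\pi(x)\,dx=\int\Phi(x)^i\bar\Phi(x)\pi(x)\,dx,\qquad \beta_n=B_n/B_{n-1}. \tag{5}$$

LEMMA 4.1. *Consider the one-sided problem with $1/2\le\rho<1$ and $c_1\ge0$. Let $S$ be any positive random variable independent of $Z$ and the $E_i$. Then*

$$u_{n+1}-u_n<\beta_n(u_n-u_{n-1}). \tag{6}$$

An additional observation can destroy the event $A_{m-1}$ by being too large, or it can bring about $A_m$ by being small. The proof shows that, as $m$ goes from $n$ to $n+1$, the probability of the first effect is multiplied by more than $\beta_n$, and that of the second by at most $\beta_n$. The two bounds meet because of the symmetry in (5).

THEOREM 4.1. *In the one-sided problem with $1/2\le\rho<1$ and $\alpha\le1/2$, the equations (1) have a unique solution, and $d_1<d_2<\cdots$. This holds for every $\nu$, and indeed for every distribution of $S$ on $(0,\infty)$.*

REMARK 4.1. The step-up-down procedure of Tamhane, Liu and Dunnett [12] raises the same question. For the procedure of order $q$, one solves (1) for $m>q$, with $d_1,\dots,d_q$ all replaced by the $1-\alpha$ quantile of $X_{q:q}$. Since (3) is proved with ties allowed among $c_1,\dots,c_r$, the induction proving Lemma 2.1 may be started at $n=q$. It gives $d_q<d_{q+1}<\cdots$ under the conditions of Theorem 3.1 or Theorem 4.1.

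Some restriction on the level is necessary.

THEOREM 4.2. *In the one-sided problem with $\nu=\infty$, let $\rho=1-a^{-4}$ and $\alpha=\Phi(a^3)$. Then $d_3<d_2$ for all sufficiently large $a$.*

REMARK 4.2. Such levels are of no practical interest. The example does show that monotonicity cannot be deduced from log-concavity and total positivity of the joint density alone, since the equicorrelated normal density has both properties.

**5. Error control and optimality.** Let $D$ be the stepup procedure with the constants (1). Let $D_j$ be the event that $D$ rejects at least $j$ hypotheses, so that $D_{k+1}$ is empty. As in [6], call a rule monotone if its decision is unchanged when the statistics of rejected hypotheses are increased and the others are decreased.

THEOREM 5.1. *Assume model (2) and the conditions of Theorem 3.1 or Theorem 4.1. The following statements hold for every $k$.*

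(i) *$D$ controls the FWER in the strong sense. For each $m=1,\dots,k$, the supremum of its FWER over configurations with exactly $m$ true hypotheses equals $\alpha$.*

(ii) *$P\{X_1>d_j\}\ge\alpha/j$, with strict inequality for $j\ge3$. Hence $D$ rejects every hypothesis rejected by the procedure of Hochberg [4].*

(iii) *In the one-sided problem, all hypotheses of the optimality theorem [6, Theorem 4.1] are satisfied. In particular, for $\varepsilon>0$ and $1\le j\le k$, $D$ maximizes*

$$\inf\bigl\{P_\theta(\text{at least }j\text{ rejections}):\ \text{at least }j\text{ of the }\theta_i\text{ exceed }\varepsilon\bigr\}$$

*among monotone, permutation equivariant rules that control the FWER at level $\alpha$ and make at least $j$ rejections on $D_{j+1}$.*

**6. Conclusions.** In the usual designs for comparing equally replicated treatments with a control, the Dunnett–Tamhane procedure is well defined and has exact level, however many treatments there are. Its optimality theory no longer depends on an unverified property of the constants. We have not settled two-sided tests with $\rho>1/2$, nor the case $\nu<3$ outside Theorem 4.1. The largest level up to which the one-sided conjecture holds for all $\rho$ is also unknown.

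**7. Proofs and auxiliary results.** We use three standard facts.

- Integrating a log-concave function over some of its variables gives a log-concave function of the others (Prékopa [8]).
- Sums and integrals of log-convex functions are log-convex, by Hölder's inequality.
- Reweighting a probability density on the line by a nondecreasing function does not lower the mean of a nondecreasing function. It raises the mean if both functions are strictly increasing (Chebyshev's covariance inequality).

PROOF OF LEMMA 2.1. The first equation determines $d_1$. Suppose $d_1<\dots<d_n$ have been determined, and let

$$p(c)=P\{X_{j:n+1}\le d_j\text{ for }j\le n,\ X_{n+1:n+1}\le c\}.$$

This function is continuous and strictly increasing on $I$, and tends to 0 at the left end. Its limit at the right end exceeds $P(L_n)=1-\alpha$. Indeed, the first $n$ inequalities hold on $L_n$, and they also hold with positive probability outside $L_n$. Thus $p(c)=1-\alpha$ has a unique solution $d_{n+1}$.

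It remains to see that $p(d_n)<1-\alpha$. For $n=1$ this says $P\{X_{2:2}\le d_1\}<P\{X_1\le d_1\}$, which is clear. For $n\ge2$ it is (3) with $c_j=d_j$. $\square$

PROOF OF LEMMA 2.2. Let $U_{1:m}<\dots<U_{m:m}$ be an ordered uniform sample of size $m\ge r$. Its $m+1$ spacings have the Dirichlet$(1,\dots,1)$ distribution. Select the first $r$ spacings and the last one, and call their sum $\lambda_m$. After division by $\lambda_m$, the selected spacings are Dirichlet$(1,\dots,1)$ and independent of $\lambda_m$. Therefore

$$(U_{1:m},\dots,U_{r:m},1-U_{m:m})\ \overset{d}{=}\ \lambda_m\,(U_1,\dots,U_r,1-U_r), \tag{7}$$

with $\lambda_m$ independent of the $U_j$. Here $\lambda_{n-1}=1$, while $\lambda_n$ is Beta$(n,1)$ and $\lambda_{n+1}$ is Beta$(n,2)$. Applying (7) to the variables $F_\eta(X_i)$, conditionally on $\eta$, gives $u_m=Eh(\lambda_m)$. $\square$

PROOF OF THEOREM 2.1. Put $y_j=\log U_j$, and let $p$ be the density of $\eta$. Then $h(e^\ell)$ is the integral of $r!\,e^{y_1+\dots+y_r}p(\eta)$ over those $(y,\eta)$ for which

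$$y_1<\dots<y_r<0,\qquad \ell+y_j\le\log F_\eta(c_j)\quad(j\le r),$$

$$\log\{1-F_\eta(c_n)\}\le\ell+\log(1-e^{y_r}).$$

By (a), (b) and the concavity of $\log(1-e^y)$, these conditions define a convex set of points $(\ell,y,\eta)$. By Prékopa's theorem, $h(e^\ell)$ is log-concave in $\ell$.

Now $h(1)>0$, whereas $h(\lambda)\le P\{1-F_\eta(c_n)\le\lambda\}\to0$ as $\lambda\to0$. Hence $\{\lambda\in(0,1]:h(\lambda)\ge h(1)\}$ is an interval containing 1 whose left endpoint $\lambda_0$ is positive. If $u_n=u_{n-1}$, Lemma 2.2 gives

$$\int_0^1\lambda^{n-1}\{h(\lambda)-h(1)\}\,d\lambda=0.$$

Consequently,

$$\begin{aligned}
\frac{u_{n+1}-u_{n-1}}{n(n+1)}&=\int_0^1\lambda^{n-1}(1-\lambda)\{h(\lambda)-h(1)\}\,d\lambda\\
&=\int_0^1\lambda^{n-1}(\lambda_0-\lambda)\{h(\lambda)-h(1)\}\,d\lambda.
\end{aligned}$$

The last integrand is nowhere positive, and it is negative on $(0,\lambda_0)$. $\square$

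The next two proofs use Mills' ratio and its derivatives,

$$M_i(y)=\int_0^\infty w^i e^{yw-w^2/2}\,dw,\qquad i=0,1,2,\dots.$$

These functions are positive and increasing, with $M_0=\Phi/\phi$ and $M_i'=M_{i+1}$.

LEMMA 7.1. *For every $y$,*

$$M_1=1+yM_0,\qquad M_2=M_0+yM_1,\qquad M_2\le2M_0M_1.$$

PROOF. The identities follow by integration by parts. The function $f(w)=e^{yw-w^2/2}$ satisfies $f(v+w)\le f(v)f(w)$ for $v,w\ge0$. Hence

$$M_2/2=\int_0^\infty\!\!\int_0^\infty v f(v+w)\,dv\,dw\le M_1M_0.\qquad\square$$

PROOF OF LEMMA 3.1. Note that $\gamma\le1$. First let $\nu<\infty$, put $\kappa=\nu-2\ge1$, and write (4) as $\eta=(\sigma,b)$. We regard

$$s=\sqrt\sigma,\qquad x=b-\frac\kappa2\log\sigma,\qquad Y=\Pi^{-1}(e^x)$$

as functions on the open convex set $\Omega=\{\sigma>0,\ b<(\kappa/2)\log\sigma\}$.

The density of $S^2$ is proportional to $\sigma^{\kappa/2}e^{-\nu\sigma/2}$. The variable $\log\Pi(Y)$ is independent of $S$ and has density $e^x$ on $x<0$. Thus the density of $\eta$ is proportional to $e^{b-\nu\sigma/2}$ on $\Omega$, and it is log-concave.

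If $\nu=\infty$, then $\eta=b$ has density $e^b$ on $b<0$. The functions in (a) and (b) are then the restrictions to $\sigma=1$ of those for $\kappa=1$. It is therefore enough to verify (a) and (b) on $\Omega$.

*Condition (a).* The function $x$ is convex. Since $\log\Pi$ is concave and increasing, $Y$ is a convex increasing function of $x$, and hence is convex on $\Omega$. For $c\ge0$, the function $t=cs/\sqrt{1-\rho}$ is concave. According to the problem, $F_\eta(c)$ is the value at $(t,Y)$ of

$$P\{E_1+\gamma y\le t\}\qquad\text{or}\qquad P\{|E_1+\gamma y|\le t\}.$$

Both expressions are log-concave in $(t,y)$ by Prékopa's theorem. Both are nondecreasing in $t$, and nonincreasing in $y$ over the range of $Y$. Condition (a) follows by composition.

*Condition (b).* From now on let $t=c_ns/\sqrt{1-\rho}>0$ and $G=1-F_\eta(c_n)$. Then $t^2$ is linear on $\Omega$. The formula

$$2\bar\Phi(t)=\int_0^\infty\{2\pi(t^2+v)\}^{-1/2}e^{-(t^2+v)/2}\,dv$$

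shows that $\bar\Phi(t)$ is log-convex on $\Omega$. This settles the case $\gamma=0$, so assume $\gamma>0$.

For any positive function $f$, the substitution $\Pi(w)=e^{x-v}$ gives

$$\int_{w<Y}f(t,w)\,d\Pi(w)=\int_0^\infty e^{x(\sigma,b-v)}f\bigl(t,Y(\sigma,b-v)\bigr)\,dv. \tag{8}$$

Translation by $(0,-v)$ maps $\Omega$ into itself. Hence (8) is log-convex on $\Omega$ whenever $x+\log f(t,Y)$ is convex there.

In the one-sided problem, $G=\Phi(\gamma Y-t)$ has the form (8) with

$$f(t,w)=\frac{\gamma\phi(\gamma w-t)}{\phi(w)}=\gamma\exp\{-t^2/2+\gamma tw+(1-\gamma^2)w^2/2\}.$$

Up to an affine function, $x+\log f(t,Y)$ equals

$$\gamma^2x+(1-\gamma^2)(x+Y^2/2)+\gamma tY. \tag{9}$$

The first term is convex. Since $dY/dx=M_0(Y)$, the derivative of $x+Y^2/2$ with respect to $x$ is $M_1(Y)$, which is positive and increasing. So the second term is a convex nondecreasing function of $x$, and is convex on $\Omega$.

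The third term of (9) is a positive multiple of $sY$. Let primes denote derivatives along a straight line in $\Omega$, and evaluate the $M_i$ at $Y$. Then

$$s''=-\frac{s'^2}{s},\qquad x''=\frac{2\kappa s'^2}{s^2},\qquad Y''=M_0x''+\frac{M_1}{M_0}Y'^2,$$

and so

$$(sY)''=\frac{2\kappa M_0-Y}{s}\,s'^2+2s'Y'+\frac{sM_1}{M_0}\,Y'^2.$$

This is a quadratic form in $(s',Y')$ whose last coefficient is positive. By Lemma 7.1, its determinant is

$$\frac{(2\kappa M_0-Y)M_1}{M_0}-1=\frac{2\kappa M_0M_1-M_2}{M_0}\ge0.$$

Thus $sY$ is convex, and (b) holds in the one-sided problem.

In the two-sided problem, $G=\bar\Phi(t-\gamma Y)+\bar\Phi(t+\gamma Y)$. Differentiating in $Y$ shows that $G$ is the sum of $2\bar\Phi(t)$ and the integral (8) with

$$f(t,w)=\gamma\exp\{-t^2/2+(1-\gamma^2)w^2/2\}\sinh(\gamma tw),\qquad w>0.$$

Here $Y$ is positive and convex, so $Y^2$ is convex. It remains to treat $\log\sinh(\gamma tY)$. The function $\log\sinh(e^z)$ is increasing and convex in $z$, because $\sinh(e^z)$ is a positive combination of increasing exponentials. It therefore suffices to show that $\log(sY)$ is convex. Write

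$$\log(sY)=b-\frac{\kappa-1}{2}\log\sigma+(\log Y-x).$$

The first two terms are convex. The last is a convex increasing function of $x$, because

$$\frac{d}{dx}(\log Y-x)=\frac{\Pi(Y)}{Y\Pi'(Y)}-1=\int_0^1e^{Y^2(1-w^2)/2}\,dw-1$$

is positive and increasing. This proves (b). $\square$

PROOF OF THEOREM 3.1. The $1-\alpha$ quantile of $X_1$ is nonnegative in case (i) and positive in case (ii). Combine Lemma 3.1, Theorem 2.1 and Lemma 2.1. $\square$

PROOF OF LEMMA 4.1. Now $\gamma\ge1$. Since $\beta_n$ does not involve $S$, we may condition on $S$ throughout. Put $t_j=c_jS/\sqrt{1-\rho}$, so that $0\le t_1\le\dots\le t_r<t_n$. Let $V=-\gamma Z$, which has density $\pi$. Then

$$A_m=\{E_{j:m}\le t_j+V\text{ for }j\le r,\ E_{m:m}\le t_n+V\}.$$

For $m=n,n+1$, write $u_m-u_{m-1}=g_m-l_m$, where

$$g_m=P(A_m\setminus A_{m-1}),\qquad l_m=P(A_{m-1}\setminus A_m)=P(A_{m-1},\ X_m>c_n).$$

We shall prove that $l_{n+1}>\beta_nl_n$ and $g_{n+1}\le\beta_ng_n$, which together give (6).

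*Step 1: the bound for $l_{n+1}$.* Given $t_n+V=x$, the probability of $A_{n-1}$ is $\Phi(x)^{n-1}a(x)$, where

$$a(x)=P\{U_j\le\Phi(x-t_n+t_j)/\Phi(x)\text{ for }j\le r\}.$$

The function $a$ is positive, and it is nondecreasing because $\Phi$ is log-concave. Since $t_n>0$, the function $w(x)=a(x)\pi(x-t_n)/\pi(x)$ is strictly increasing. Using $A_n\supset A_{n-1}\cap\{X_n\le c_n\}$ and the covariance inequality, we obtain

$$\frac{l_{n+1}}{l_n}\ge\frac{\int w\,\Phi^n\bar\Phi\,\pi}{\int w\,\Phi^{n-1}\bar\Phi\,\pi}>\frac{B_n}{B_{n-1}}=\beta_n.$$

*Step 2: a formula for $g_m$.* For a sample of size $m\in\{n,n+1\}$, put $x_j=E_{j:m}$ for $j\le r$ and $x_n=E_{m:m}$. Let $J$ be the almost surely unique index in $\{1,\dots,n\}$ that maximizes $x_j-t_j$, and let

$$\Psi=\pi(x_J-t_J)\,M_0(x_J)\,1\{J\le r\}.$$

Writing $\mathbb E_m$ for expectation at sample size $m$, we claim that

$$m\,g_m=\mathbb E_m\Psi. \tag{10}$$

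The argument counts pivotal observations, as in the Margulis–Russo formula of percolation theory. Fix $V$, and put $f_j=\Phi(t_j+V)$. Let $Q$ be the joint distribution function of $(U_{1:m},\dots,U_{r:m},U_{m:m})$. It is continuously differentiable on $(0,1)^n$, and $P(A_m\mid V)=Q(f_1,\dots,f_r,f_n)$.

Working on the uniform scale, move each observation in $(0,f_r]$ into $(f_r,f_n]$ with probability $1-\lambda$, independently of the others. The modified sample satisfies $A_m$ with probability $Q(\lambda f_1,\dots,\lambda f_r,f_n)$. Such moves can destroy $A_m$ but cannot create it. Moving only the last observation destroys $A_m$ exactly on $A_m\setminus A_{m-1}$. Differentiation at $\lambda=1$ and symmetry therefore give

$$m\,P(A_m\setminus A_{m-1}\mid V)=\sum_{j\le r}f_j\,\partial_jQ(f_1,\dots,f_n).$$

If $p_{j,m}$ is the density of $E_{j:m}$, the $j$th term equals

$$M_0(x)\,p_{j,m}(x)\,P\{J=j\mid x_j=x\}\qquad\text{at }x=t_j+V.$$

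Integrating over $V$ proves (10).

*Step 3: comparison of the two sample sizes.* Define

$$\zeta(x)=M_1(x)-\gamma^{-2}xM_0(x)=\gamma^{-2}+(1-\gamma^{-2})M_1(x).$$

Since $\gamma\ge1$, this function is positive and nondecreasing. Let

$$\bar\zeta=\mathbb E_{n+1}\{\zeta(x_J)\Psi\}/\mathbb E_{n+1}\Psi.$$

We claim that

$$(n+1+\bar\zeta)\,g_{n+1}\le n\,g_n. \tag{11}$$

In accordance with (7), fix $U_1<\dots<U_r$ and consider $J$ and $\Psi$ as functions of $\lambda\in(0,1]$ through

$$x_j=\Phi^{-1}(\lambda U_j)\quad(j\le r),\qquad x_n=\Phi^{-1}\{1-\lambda(1-U_r)\}.$$

For $j\le r$ we have $\lambda\,dx_j/d\lambda=M_0(x_j)$, which is positive and strictly increasing in $j$. On the other hand, $x_n$ decreases in $\lambda$. For small $\lambda$, $J=n$ and $\Psi=0$. As $\lambda$ increases, $J$ can only move forward in the list $n,1,2,\dots,r$.

The maximum $x_J-t_J$ is continuous in $\lambda$, and $M_0$ is increasing. Hence $\Psi$ has finitely many jumps, and all of them are upward. Between jumps, when $J\le r$,

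$$\lambda\frac{d\Psi}{d\lambda}=\{M_1(x_J)-\gamma^{-2}(x_J-t_J)M_0(x_J)\}\Psi\ge\zeta(x_J)\Psi,$$

because $t_J\ge0$.

The function $\lambda^n(1-\lambda)\Psi$ vanishes at both ends of the interval and has only upward jumps. The integral of its derivative between the jumps is thus at most zero. It follows that

$$\int_0^1\lambda^{n-1}(1-\lambda)\{n+1+\zeta(x_J)\}\Psi\,d\lambda\le\int_0^1\lambda^{n-1}\Psi\,d\lambda.$$

Multiply by $n$ and average over the $U_j$. By (7), the result is

$$\frac{1}{n+1}\,\mathbb E_{n+1}\bigl[\{n+1+\zeta(x_J)\}\Psi\bigr]\le\mathbb E_n\Psi.$$

In view of (10), this is (11).

*Step 4: a lower bound for $\bar\zeta$.* Weight the distribution of the sample of size $n+1$ by $\Psi$. Under the weighted distribution, the conditional density of $x_J$ given $J=j$ is proportional to

$$\pi(x-t_j)\,\Phi(x)^j\,\bar\Phi(x)^{n+1-j}\,R_j(x), \tag{12}$$

where $R_j(x)=P\{J=j\mid x_j=x\}$ is computed without the weight.

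The function $R_j$ is nondecreasing. To see this, condition on $x_j=x$. The unordered observations below and above $x$ are then independent. Their distances from $x$ have survival functions $\Phi(x-v)/\Phi(x)$ and $\bar\Phi(x+v)/\bar\Phi(x)$, $v\ge0$, respectively. By log-concavity, the distances below increase stochastically with $x$, and the distances above decrease. Each change favors the event $J=j$.

The ratio of (12) to $\pi\Phi\bar\Phi^n$ is

$$\frac{\pi(x-t_j)}{\pi(x)}\left\{\frac{\Phi(x)}{\bar\Phi(x)}\right\}^{j-1}R_j(x),$$

and it is therefore nondecreasing. Applying the covariance inequality for each $j$ gives

$$\bar\zeta\ge\frac1{B_n}\int\zeta\,\pi\,\Phi\,\bar\Phi^n.$$

Finally, $\zeta\pi=(\pi M_0)'$ and $M_0\phi=\Phi$. Integration by parts, in which the boundary terms vanish, yields

$$\int\zeta\,\pi\,\Phi\,\bar\Phi^n=\int\pi\,\Phi\,(n\Phi\bar\Phi^{n-1}-\bar\Phi^n)=nB_{n-1}-(n+1)B_n.$$

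Thus $n+1+\bar\zeta\ge n/\beta_n$, and (11) gives $g_{n+1}\le\beta_ng_n$. $\square$

PROOF OF THEOREM 4.1. The $1-\alpha$ quantile of $X_1$ is nonnegative, and (6) implies (3). Apply Lemma 2.1. $\square$

PROOF OF THEOREM 4.2. Here $d_1=-a^3$. The proof of Lemma 2.1 shows that $d_2$ and $d_3$ exist uniquely and that $d_2>d_1$. It also shows that $d_3<d_2$ provided

$$u_3=P\{X_{1:3}\le d_1,\ X_{3:3}\le d_2\}>1-\alpha.$$

Let $P^*$ and $E^*$ refer to conditioning on $X_1\le d_1$. Under $P^*$, the variable $W=a^3(d_1-X_1)$ has density proportional to $\exp\{-w-w^2/(2a^6)\}$ on $w>0$. For large $a$, this density is at most $2e^{-w}$. We may write

$$X_i=\rho X_1+a^{-2}(N_i-\sqrt\rho\,N_1),\qquad i=2,3,$$

where $N_1,N_2,N_3$ are independent standard normal variables, independent of $X_1$. Given $(X_1,N_1)$, the events $X_2\le d_2$ and $X_3\le d_2$ are independent, each with probability

$$F=\Phi(\sqrt\rho\,N_1+\xi),\qquad \xi=a^2(d_2-\rho d_1)+\rho W/a.$$

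Moreover, $a^2(X_2-d_1)=a-\rho W/a+N_2-\sqrt\rho\,N_1$. By Markov's inequality for fourth moments,

$$\delta=P^*\{X_2\le d_1\}=O(a^{-4}).$$

The equation $P(L_2)=P(L_1)$ reads $2E^*F-\delta=1$, so $E^*F\ge1/2$. By Bonferroni's inequality,

$$\frac{u_3}{1-\alpha}\ge3E^*F^2-3\delta\ge\frac32-3E^*\{F(1-F)\}-3\delta. \tag{13}$$

Replacing $\sqrt\rho\,N_1$ by $N_1$ in $F$ changes the last expectation by $O(a^{-4})$. For a fixed number $z$, the expectation of $\Phi(N_1+z)\bar\Phi(N_1+z)$ is the difference between the bivariate standard normal distribution functions with correlations 1 and $1/2$, both evaluated at $(z/\sqrt2,z/\sqrt2)$. By Plackett's identity [7], the derivative of this distribution function in the correlation is the density. The difference therefore equals

$$\frac1{2\pi}\int_{1/2}^1\exp\left\{-\frac{z^2}{2(1+v)}\right\}\frac{dv}{\sqrt{1-v^2}}\le\frac16e^{-z^2/4}.$$

Hence (13) gives

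$$\frac{u_3}{1-\alpha}\ge1+\frac12E^*\bigl(1-e^{-\xi^2/4}\bigr)-O(a^{-4}).$$

For large $a$, the density of $\xi$ is at most $3a$, so $P^*\{|\xi|>1/(12a)\}\ge1/2$. The last expectation is thus at least a positive constant times $a^{-2}$. It follows that $u_3>1-\alpha$ for large $a$. $\square$

PROOF OF THEOREM 5.1. (i) Once monotonicity is known, the argument is the standard one of [2]. Let $H_1,\dots,H_m$ be the true hypotheses, and suppose one of them is rejected. Let $j$ be the first index with $X_{j:k}>d_j$, and let $i-1$ be the number of true hypotheses accepted. Then $i\le\min(j,m)$, and

$$X_{i:m}\ge X_{j:k}>d_j\ge d_i.$$

Thus $L_m$ fails. This has probability $\alpha$ when $\theta_1=\dots=\theta_m=0$. In the one-sided problem, the probability is no larger when some of these parameters are negative.

Now take $\theta_1=\dots=\theta_m=0$ and let the other parameters tend to infinity. With probability tending to one, the true hypotheses have the $m$ smallest statistics. In that case an error occurs exactly when $L_m$ fails, so the FWER tends to $\alpha$.

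(ii) Put $a_j=P\{X_1>d_j\}$. The event $L_{j+1}$ contains $L_j\cap\{X_{j+1}\le d_j\}$. It also contains the $j+1$ events in which a specified observation lies in $(d_j,d_{j+1}]$ and the other $j$ satisfy the inequalities defining $L_j$. All these events are disjoint. Since $P(L_{j+1})=P(L_j)$, we obtain

$$P(L_j,\ X_{j+1}>d_{j+1})\ge j\,P(L_j,\ d_j<X_{j+1}\le d_{j+1}). \tag{14}$$

The inequality is strict for $j\ge2$, because $(L_{j+1}\setminus L_j)\cap\{X_{j+1:j+1}\le d_j\}$ then has positive probability.

Next, $w(x)=P(L_j\mid X_{j+1}=x)$ is positive and nonincreasing for $x\ge0$. Indeed, given $T_{j+1}=x$, we can represent

$$S=R/\sqrt{\nu+x^2},\qquad Z=\sqrt\rho\,xS+\sqrt{1-\rho}\,Z',$$

where $R^2$ is $\chi^2_{\nu+1}$ and $Z'$ is an independent standard normal variable. (Take $S=1$ if $\nu=\infty$.) For fixed $R$, an increase in $x$ does not increase $S$, and it increases $xS$. Hence $Z$ and $|Z|$ are stochastically nondecreasing in $x$. Since the $d_i$ are nonnegative, $P(L_j\mid S,Y)$ is nondecreasing in $S$ and nonincreasing in $Y$. This proves the assertion about $w$. In the two-sided problem, the sign of $T_{j+1}$ is irrelevant by symmetry.

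From (14) we now get $w(d_{j+1})a_{j+1}\ge j\,w(d_{j+1})(a_j-a_{j+1})$. Thus $(j+1)a_{j+1}\ge ja_j$, strictly for $j\ge2$. Since $a_1=\alpha$, the stated inequalities follow. Hochberg's procedure is the stepup procedure whose $j$th constant is the upper $\alpha/j$ point of $X_1$, and this point is at least $d_j$.

(iii) For fixed values of $S$, $Z$ and the $E_i$, the statistic $X_i$ depends only on $\theta_i$, and it increases from $-\infty$ to $\infty$ with $\theta_i$. This gives the stochastic monotonicity and limiting assumptions of [6, Section 1]. The joint density is positive, and it is exchangeable when the $\theta_i$ are equal. The only other hypothesis of [6, Theorem 4.1] is $d_1\le\dots\le d_k$, which Theorems 3.1 and 4.1 above supply. $\square$
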